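\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\Omega_{\mathrm p}}
\newcommand{\Of}{\Omega_{\mathrm f}}
\newcommand{\Ob}{\Omega_{\mathrm b}}
\newcommand{\Oi}{\Omega_{\mathrm i}}
\newcommand{\Gp}{\Gamma_{\mathrm p}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\Qp}{\mathcal Q_{\mathrm p}}
\newcommand{\Qf}{\mathcal Q_{\mathrm f}}
\newcommand{\Wf}{W_{\mathrm f}}
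\newcommand{\sigf}{\sigma_{\mathrm f}}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fluid--poroelastic interaction without structural damping]{Exponential stability of fluid--poroelastic interaction without structural damping: An approach by semiclassical analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behaviour of a purely elastic Biot medium immersed in a three-dimensional viscous fluid, with Beavers--Joseph--Saffman conditions on the interface. The Stokes--Biot semigroup is exponentially stable, uniformly in a viscoelastic parameter $\delta\in[0,1]$, unless the body contains a planar billiard trajectory that is always reflected at the angle $\pi/4$. Generic bodies contain no such trajectory, and for convex bodies the criterion is necessary and sufficient. For every shape of the interface, strong solutions decay like $1/t$, and this rate is optimal for the ball. Under the same criterion, all Leray--Hopf solutions of the Navier--Stokes--Biot system in total pressure form decay exponentially, whatever their size. Moreover, the undamped and unregularized problem with a moving interface has global classical solutions for small data.
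\end{abstract}

\maketitle

\section{Introduction}

This article concerns a saturated porous body, described by the dynamic Biot equations, which is surrounded by an incompressible viscous fluid. Energy is lost through the viscosity of the fluid, through Darcy flow in the pores and through friction on the interface. None of these mechanisms acts on shear waves inside the body. Our main objective is to decide \emph{when they nevertheless produce exponential decay}, and to draw the consequences for the nonlinear problem.

The linear theory goes back to Showalter \cite{Sho}. Avalos, Gurvich and Webster \cite{AGW} constructed the contraction semigroup of the inertial Stokes--Biot system, and uniqueness of its weak solutions was shown in \cite{AW}. In \cite[Section~1]{AGW} it is pointed out that the strength of the damping is unclear, and stability and decay rates are raised as a question. The coupling with the Navier--Stokes equations across a fixed interface was considered in \cite{Ces}. Binz, Hieber and Roy \cite{BHR} recently obtained a negative spectral bound, and from it global strong solutions for small data. Their argument needs a Kelvin--Voigt term of strength $\delta>0$ in the elastic stress, which makes the semigroup analytic. For a moving interface, weak solutions of regularized problems were constructed in \cite{KCM24,KCM25,BCM}. The consistency theorem in \cite{KCM24} assumes that the unregularized problem has a classical solution.

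Related systems suggest that uniform decay should fail for $\delta=0$. The Biot equations coincide with those of linear thermoelasticity, and Lebeau and Zuazua \cite{LZ} proved that a clamped convex thermoelastic body has no uniform decay rate. The heat--wave model of fluid--structure interaction has none either \cite{ZZ}. Accordingly, exponential decay for elastic bodies with a moving interface has been obtained by adding damping terms, as in \cite{IKLT}. For global existence without damping near a flat interface we refer to \cite{Cou}.

We show that the Stokes--Biot system behaves differently. By Theorem~\ref{thm:main} it is exponentially stable \emph{without any viscoelasticity}, unless the body contains an exceptional billiard trajectory, which we call a Lam\'e orbit. Balls and ellipsoids contain such an orbit, and generic bodies do not. Theorem~\ref{thm:weak} extends the exponential decay to weak solutions of the Navier--Stokes--Biot system of arbitrary size. Theorem~\ref{thm:moving} gives global classical solutions for the three-dimensional version of the moving interface model of \cite{KCM25}, with no plate, no regularization and no structural damping.

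Let us describe the mechanism. At high frequency, Darcy flow removes the compressional waves. A wave which loses little energy must also have almost no traction and almost no tangential velocity on the interface. This leaves one scalar boundary amplitude, the normal velocity $a$. The key observation is that $a$ then satisfies, to leading order, the equation
\[
 \partial_t^2a-2\mu\Delta_\Gamma a=0
\]
on the interface $\Gamma$. Since shear waves have speed $\sqrt\mu$, they must meet $\Gamma$ at the angle $\pi/4$. Transport of their polarization then forces the whole trajectory into one plane.

The special role of this angle at a free surface is classical and underlies the Lam\'e modes of a plate, see \cite{Ach}. Characterizing uniform decay by polarized rays is an idea of \cite{LZ}, developed by Burq and Lebeau \cite{BL} and, for magnetoelasticity, by Duyckaerts \cite{Duy}. We use the boundary calculus for semiclassical measures of G\'erard and Leichtnam \cite{GL} and the Gaussian beams of Ralston \cite{Ral}. Our trace estimate is in the spirit of Horn \cite{Hor}. Hidden regularity has been used for moving interfaces before, for instance in \cite{RV}.

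The model and the functional setting are introduced in Sections~\ref{sec:model} and~\ref{sec:frame}, and the results are stated in Section~\ref{sec:main}. Section~\ref{sec:trace} contains the trace estimate and Section~\ref{sec:prop} the analysis of weakly damped waves. Upper and lower bounds for the resolvent follow in Sections~\ref{sec:spec} and~\ref{sec:orbits}. The two nonlinear theorems are proved in Sections~\ref{sec:weak} and~\ref{sec:moving}.

\section{Description of the model}\label{sec:model}

Let $\Oi\Subset\Ob\Subset\Omega\subset\R^3$ be bounded domains with smooth connected boundaries $\Gp$, $\Gamma$ and $\Gf$. The porous medium occupies $\Op=\Ob\setminus\overline{\Oi}$ and the fluid occupies $\Of=\Omega\setminus\overline{\Ob}$. Throughout, the rigid core $\Oi$ is \emph{either empty or star-shaped} with respect to the origin. A core is present in \cite{BHR} and absent in \cite{KCM25}. We write $n$ for the outer normal of $\Op$, $P_n=I-n\otimes n$ and $v_\tau=P_nv$.

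Fix $\lambda,\mu,\alpha,\beta,k>0$ and let $\delta\in[0,1]$. With $\eps(u)=\frac12(\nabla u+\nabla u^\top)$ we put
\[
 \sigma(u)=2\mu\eps(u)+\lambda(\dv u)I,\qquad Lu=\dv\sigma(u),\qquad \sigf=2\eps(w)-\pi I .
\]
The displacement $u$, the pore pressure $p$, the fluid velocity $w$ and the fluid pressure $\pi$ satisfy
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
 \partial_t^2u-L(u+\delta\partial_tu)+\alpha\nabla p&=0 &&\text{in }\Op,\\
 \partial_t(p+\alpha\dv u)-k\Delta p&=0 &&\text{in }\Op,\\
 \partial_tw-\dv\sigf+\mathcal C(w)=0,\qquad\dv w&=0 &&\text{in }\Of .
\end{aligned}\right.
\end{equation}
We impose $u=0$ and $p=0$ on $\Gp$, $w=0$ on $\Gf$, and on $\Gamma$ the conditions
\begin{equation}\label{eq:icc}
\left\{
\begin{aligned}
 w\cdot n&=(\partial_tu-k\nabla p)\cdot n,\\
 \sigma(u+\delta\partial_tu)n-\alpha pn&=\sigf n=-pn+\beta(w-\partial_tu)_\tau .
\end{aligned}\right.
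\end{equation}
The friction term carries the dissipative sign, as in \cite{AGW}. We speak of the \emph{Stokes--Biot system} if $\mathcal C=0$ and of the \emph{Navier--Stokes--Biot system} if $\mathcal C(w)=\curl w\times w$. In the second case $\pi$ is the total pressure, so that \eqref{eq:icc} contains the Bernoulli term and the energy is nonincreasing. The choice $\mathcal C(w)=w\cdot\nabla w$ of \cite{BHR} is discussed in Remark~\ref{rem:scope}.

We also consider the \emph{moving interface problem} of \cite{KCM25}, in three dimensions and with $\delta=0$. Let $\Phi=\mathrm{id}+u$, $J=\det\nabla\Phi$, $C=J(\nabla\Phi)^{-\top}$ and $\tilde n=Cn/|Cn|$. The fluid equations with $\mathcal C(w)=w\cdot\nabla w$ now hold in the domain $\Of(t)$ between $\Phi(t,\Gamma)$ and $\Gf$. The Dirichlet conditions are unchanged, and
\begin{equation}\label{eq:moving}
\left\{
\begin{aligned}
 \partial_t^2u-\dv(\sigma(u)-\alpha pC)&=0&&\text{in }\Op,\\
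 \partial_tp+\alpha\, C:\nabla\partial_tu-k\dv(J^{-1}C^\top C\nabla p)&=0&&\text{in }\Op,\\
 (\partial_tu-kJ^{-1}C\nabla p-w)\cdot\tilde n&=0&&\text{on }\Gamma,\\
 (\sigma(u)-\alpha pC)n-\sigf Cn&=0&&\text{on }\Gamma,\\
 \sigf\tilde n+p\tilde n-\beta P_{\tilde n}(w-\partial_tu)&=0&&\text{on }\Gamma .
\end{aligned}\right.
\end{equation}
Here the fluid quantities are evaluated at $\Phi(t,y)$, $y\in\Gamma$.

\section{Functional analytic framework}\label{sec:frame}

We denote $\rL^2$-norms and inner products on a domain by $\|\cdot\|$ and $(\cdot,\cdot)$, and those on $\Gamma$ by $\|\cdot\|_\Gamma$ and $(\cdot,\cdot)_\Gamma$. Let $V=\{q\in\rH^1(\Op):q|_{\Gp}=0\}$ and $\fe(u,u')=(\sigma(u),\eps(u'))$. Let $\dot V$ be $V^3$ modulo the rigid motions it contains. By Korn's inequality, $\dot V$ is a Hilbert space with inner product $\fe$. We represent its elements by functions orthogonal to these rigid motions. Further, put
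\[
 \Wf=\{w\in\rH^1(\Of)^3:\dv w=0,\ w|_{\Gf}=0\},
\]
and note that $\int_\Gamma w\cdot n=0$ for $w\in\Wf$.

It is convenient to let the fluid velocity range over an arbitrary closed subspace $W\subset\Wf$ which is invariant under complex conjugation. The Stokes--Biot system corresponds to $W=\Wf$. We set
\[
 X=\dot V\times\rL^2(\Op)^3\times\rL^2(\Op)\times\overline W^{\,\rL^2},\qquad \mathcal V=\dot V\times V^3\times V\times W,
\]
and use $\|\cdot\|$ and $(\cdot,\cdot)$ in $X$ as well. For $U=(u,v,p,w)$ and $U'=(u',v',p',w')$ in $\mathcal V$ let
\begin{align*}
 \fd(U,U')&=\delta\fe(v,v')+k(\nabla p,\nabla p')+2(\eps(w),\eps(w'))+\beta((v-w)_\tau,(v'-w')_\tau)_\Gamma,\\
 \fa(U,U')&=\fd(U,U')+\fe(u,v')-\fe(v,u')+\alpha(\dv v,p')-\alpha(p,\dv v')\\
 &\qquad-((v-w)\cdot n,p')_\Gamma+(p,(v'-w')\cdot n)_\Gamma .
\end{align*}
The dissipation is $D(U)=\fd(U,U)=\re\fa(U,U)$. We define $A$ by $(AU,U')=-\fa(U,U')$ for all $U'\in\mathcal V$, on the set of those $U\in\mathcal V$ for which this determines an element $AU\in X$. Integration by parts shows that the Stokes--Biot system is $\partial_tU=AU$ with $v=\partial_tu$.

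\begin{lem}\label{lem:gen}
The operator $A$ generates a contraction semigroup on $X$, and $A^*=\mathsf JA\mathsf J$ with $\mathsf JU=(u,-v,p,-w)$. If $\Oi\ne\emptyset$, then $\ker A=\{0\}$. Otherwise $\ker A$ is spanned by $\bigl(\frac{\alpha-1}{2\mu+3\lambda}x,0,1,0\bigr)$.
\end{lem}

\begin{proof}
Let $\ell$ be a bounded antilinear functional on $\mathcal V$. In the problem $(U,U')+\fa(U,U')=\ell(U')$, the first component prescribes $u-v$. Eliminating $u$ leaves a coercive problem for $(v,p,w)$, which is uniquely solvable. Thus $A$ is maximal dissipative. The adjoint form of $\fa$ is $\fa(\mathsf J\cdot,\mathsf J\cdot)$, which gives $A^*$.

If $AU=0$, then $D(U)=0$ and $v$ is a rigid motion. Hence $w=0$, $v_\tau=0$ and $p$ is constant. The pressure equation gives $v\cdot n=0$, so $v=0$. What remains is $\fe(u,v')=(\alpha-1)(p,\dv v')$ for all $v'$, and $p=0$ if $\Oi\neq\emptyset$.
\end{proof}

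Let $P_0$ be the orthogonal projection onto $\ker A=\ker A^*$. It commutes with the semigroup. We put $X_0=\ker P_0$, $R(z)=(z-A)^{-1}$ and $\Pi U=(0,v,p,w)$.

A \emph{Leray--Hopf solution} of the Navier--Stokes--Biot system is a real, weakly continuous function $U\colon[0,\infty)\to X$, for $W=\Wf$, with the following properties. First, $p\in\rL^2_{\rm loc}([0,\infty);V)$, $w\in\rL^2(0,\infty;\Wf)$, and $v=\partial_tu$ for a representative $u\in\rL^\infty_{\rm loc}([0,\infty);V^3)$. Second,
\begin{equation}\label{eq:weak}
 \tfrac{\mathrm d}{\mathrm dt}(U,U')+\fa(U,U')+(\curl w\times w,w')=0\quad\text{in }\mathcal D'(0,\infty)\text{ for all }U'\in\mathcal V,
\end{equation}
where derivatives and traces of $v$ are understood as time derivatives of those of $u$. Third,
\begin{equation}\label{eq:energy}
 \|U(t)\|^2+2\int_{t_0}^tD(U)\le\|U(t_0)\|^2\quad\text{for }t_0=0\text{ and almost all }t_0>0,\text{ and all }t\ge t_0 .
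\end{equation}

For the semiclassical calculus we refer to \cite{Zwo}. The spaces $\rH^j_h$ are the Sobolev spaces in which $\nabla$ is replaced by $h\nabla$, $0<h\le 1$. Near $\Gamma$ we use the coordinates $x=y-rn(y)$, where $y\in\Gamma$ and $0\le r<r_0$, with dual variables $(\eta,\zeta)$, and we write $D_r=-i\partial_r$. Operators on $\Gamma$ act for fixed $r$ and on Cartesian components. With $\Lambda=(1-h^2\Delta_\Gamma)^{1/2}$, the trace theorem reads
\begin{equation}\label{eq:sctrace}
 \sup_r\|\Lambda^{1/2}f(r)\|_\Gamma\lesssim h^{-1/2}\|f\|_{\rH^1_h(\Op)} .
\end{equation}

\section{Statement of the main results}\label{sec:main}

\begin{defn}
A \emph{Lam\'e orbit} is a billiard trajectory in $\overline{\Op}$ with at least one reflection and with the following properties.
\begin{enumerate}[(i)]
\item Every reflection takes place on $\Gamma$, at the angle $\pi/4$ to the normal.
\item The trajectory is contained in one plane.
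\item In each direction it either continues forever or ends on $\Gp$.
\end{enumerate}
Its segments may touch $\Gamma$ tangentially. The orbit is called \emph{regular} if it continues forever in both directions and meets $\partial\Op$ only at its reflection points.
\end{defn}

Thus a Lam\'e orbit is a planar polygonal line with right angles, each of which is bisected by the normal to $\Gamma$. Our main theorem reads as follows.

\begin{thm}[Stability of the Stokes--Biot system]\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item If there is no Lam\'e orbit, then there is $\gamma>0$ such that
\[
 \|\ee^{tA}-P_0\|\le\ee^{\pi/2}\ee^{-\gamma t}\qquad\text{for all }t\ge0\text{ and all }\delta\in[0,1].
\]
\item If there is a regular Lam\'e orbit and $\delta=0$, then $\|\ee^{tA}-P_0\|=1$ for all $t\ge0$.
\item For every $\Gamma$ and every $\delta\in[0,1]$ we have $\|\ee^{tA}U-P_0U\|\lesssim(1+t)^{-1}\|AU\|$ for all $U$ in the domain of $A$. If $\Op$ is the unit ball and $\delta=0$, then no higher power of $(1+t)^{-1}$ is possible.
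\end{enumerate}
\end{thm}

For convex bodies this is a complete characterization.

\begin{cor}\label{cor:convex}
Let $\delta=0$, let $\Oi=\emptyset$ and let $\Ob$ be convex. Then the Stokes--Biot semigroup is exponentially stable on $X_0$ if and only if there is no Lam\'e orbit. If $\Ob$ is strictly convex, this means that no rectangle inscribed in $\Gamma$ has all four angle bisectors normal to $\Gamma$.
\end{cor}

Every ellipsoid contains such a rectangle: in principal axes, take the four points with normals $(\pm1,\pm1,0)/\sqrt2$. However, the obstruction disappears under arbitrarily small perturbations.

\begin{prop}\label{prop:generic}
There is an open and dense set of interfaces $\Gamma$, in the $\rC^\infty$-topology, for each of which there is $d_\Gamma>0$ with the following property. No Lam\'e orbit exists if $\Oi$ is empty or has diameter less than $\min\{d_\Gamma,\dist(\Oi,\Gamma)\}$.
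\end{prop}

We turn to the nonlinear problems. The first result needs no smallness assumption.

\begin{thm}[Large data]\label{thm:weak}
For every $\delta\in[0,1]$ and every real $U_0\in X$, the Navier--Stokes--Biot system has a Leray--Hopf solution with $U(0)=U_0$. Every such solution converges to $P_0U_0$ in $X$ as $t\to\infty$. If there is no Lam\'e orbit, then
\[
 \|U(t)-P_0U_0\|\le M\ee^{-\gamma t}\|U_0-P_0U_0\|,\qquad t\ge0,
\]
with $M,\gamma>0$ independent of $\delta$, of $U_0$ and of the solution.
\end{thm}

For the moving interface problem we express the compatibility conditions through Taylor expansion at $t=0$. A \emph{formal solution} is a quadruple $U^{\rm a}=(u^{\rm a},p^{\rm a},w^{\rm a},\pi^{\rm a})$ of smooth functions on $[-1,1]\times\overline\Omega$ which satisfies the Dirichlet conditions, and satisfies \eqref{eq:moving} and the fluid equations up to errors $O(|t|^5)$. For example, small data $u(0),\partial_tu(0),p(0)\in\rC_c^\infty(\Op)$ together with $w(0)=0$ come from a formal solution.

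\begin{thm}[Moving interface]\label{thm:moving}
Suppose that $\Oi\ne\emptyset$ and that there is no Lam\'e orbit. Then there are $\eps_0,\gamma>0$ with the following property. For every formal solution with $\|U^{\rm a}\|_{\rC^{10}}\le\eps_0$, the moving interface problem has a classical solution on $[0,\infty)$ for which $(u,\partial_tu,p,w)$ has the same initial values as for $U^{\rm a}$, and
\[
 \|u(t)\|_{\rC^2(\overline{\Op})}+\|\partial_tu(t)\|_{\rC^1(\overline{\Op})}+\|p(t)\|_{\rC^2(\overline{\Op})}+\|w(t)\|_{\rC^2(\overline{\Of(t)})}\lesssim\ee^{-\gamma t}\|U^{\rm a}\|_{\rC^{10}} .
\]
\end{thm}

\begin{rem}\label{rem:scope}
\begin{enumerate}[(a)]
\item The decay proof for Theorem~\ref{thm:weak} uses the fluid equation only through \eqref{eq:energy}, and any fixed fraction of $D$ suffices there. For $\mathcal C(w)=w\cdot\nabla w$, the energy identity has the additional term $\int_\Gamma|w|^2w\cdot n=O(\|w\|_\Gamma D(U))$. Hence the decay estimate also holds for the strong solutions of that model for which $\sup_t\|w(t)\|_\Gamma$ is small.
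\item Terms quadratic in $w$, such as the Bernoulli term of \cite{BCM}, may be added to the interface conditions in \eqref{eq:moving}. The proof of Theorem~\ref{thm:moving} does not change.
\item Theorem~\ref{thm:main} does not decide exponential stability if Lam\'e orbits exist but none is regular. Theorem~\ref{thm:moving} is an existence result, and we obtain uniqueness only in the ball used for the fixed point argument.
\end{enumerate}
\end{rem}

\section{Boundary traces}\label{sec:trace}

The dissipation controls the traction and the tangential velocity on $\Gamma$, but not the normal velocity. In this section we show that the latter is bounded without loss of derivatives. For $u\in\rH^2(\Op)^3$ we put
\[
 F=h^{-1}(h^2L+\mu)u,\qquad g=h\sigma(u)n|_\Gamma,\qquad E=\|F\|+\|u\|_{\rH^1_h}.
\]
Green's formula gives
\begin{equation}\label{eq:green}
 h^2\fe(u,\varphi)-\mu(u,\varphi)=h(g,\varphi)_\Gamma-h(F,\varphi),\qquad\varphi\in V^3 .
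\end{equation}
For a smooth real vector field $Y$, multiplication by $Y\cdot\nabla\bar u$ gives the Rellich identity
\begin{multline}\label{eq:rellich}
 \int_{\partial\Op}2h^2\re\,\sigma(u)n\cdot(Y\cdot\nabla\bar u)+(Y\cdot n)\bigl(\mu|u|^2-h^2\sigma(u):\eps(\bar u)\bigr)\\
 =\int_{\Op}\Bigl[\dv Y\bigl(\mu|u|^2-h^2\sigma(u):\eps(\bar u)\bigr)+2h^2\re\,\sigma(u):(\nabla\bar u\,\nabla Y)\Bigr]+2\re(F,hY\cdot\nabla u).
\end{multline}
Let $Q=\chi(-h^2\Delta_\Gamma)$, where $\chi\in\rC_c^\infty(\R;[0,1])$ equals $1$ on $[0,K_0^2]$.

\begin{lem}\label{lem:trace}
If $K_0$ is fixed large enough, then for all small $h$
\begin{align}
 \|\Lambda(1-Q)u\|_\Gamma&\lesssim\|g\|_\Gamma+h^{1/2}E,\label{eq:high}\\
 \|\Lambda u\|_\Gamma+\|h\partial_nu\|_\Gamma&\lesssim\|u_\tau\|_\Gamma+\|g\|_\Gamma+E.\label{eq:hidden}
\end{align}
\end{lem}

\begin{proof}
Let $B=\psi(r)\Lambda^{1/2}(1-Q)$, where $\psi\in\rC_c^\infty([0,r_0))$ equals $1$ near $0$, and let $z=Bu$. Both $B$ and its adjoint in $\rL^2(\Op)$ are tangential operators of order $1/2$. Their commutators with $h\nabla$ are therefore $O(h)$ from $\rH^1_h$ to $\rL^2$. We take $\varphi=B^*z$ in \eqref{eq:green}. By \eqref{eq:sctrace} we have $\|\varphi\|+h^{1/2}\|\varphi\|_\Gamma\lesssim\|z\|_{\rH^1_h}$, and so
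\[
 h^2\fe(z,z)-\mu\|z\|^2\lesssim\bigl(h^{1/2}\|g\|_\Gamma+hE\bigr)\|z\|_{\rH^1_h}.
\]
Since $\|h\nabla z\|\gtrsim K_0\|z\|$, Korn's inequality shows that the left-hand side dominates $\|z\|_{\rH^1_h}^2$ if $K_0$ is large. Now \eqref{eq:high} follows from \eqref{eq:sctrace}.

Write $u_\tau=P_n(1-Q)u+Qu_\tau+[P_n,Q]u$. Then \eqref{eq:high} yields
\begin{equation}\label{eq:low}
 \|\Lambda u\|_\Gamma\lesssim\|u\|_\Gamma+\|g\|_\Gamma+h^{1/2}E,\qquad
 \|\Lambda u_\tau\|_\Gamma\lesssim\|u_\tau\|_\Gamma+h\|u\|_\Gamma+\|g\|_\Gamma+h^{1/2}E .
\end{equation}
On $\Gamma$, the strain is determined by $\sigma(u)n$ and $P_n\eps(u)P_n$, and the latter contains no derivative of $u\cdot n$. Hence, pointwise on $\Gamma$,
\[
 h^2\sigma(u):\eps(\bar u)\lesssim|g|^2+|h\nabla_\Gamma u_\tau|^2+h^2|u|^2,\qquad|h\partial_nu|\lesssim|g|+|h\nabla_\Gamma u| .
\]
We use \eqref{eq:rellich} with $Y=n$ on $\Gamma$ and $Y=0$ near $\Gp$. Together with \eqref{eq:low} this gives
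\[
 \|u\|_\Gamma^2\lesssim\|u_\tau\|_\Gamma^2+\|g\|_\Gamma^2+\|g\|_\Gamma\|u\|_\Gamma+h^2\|u\|_\Gamma^2+E^2 .
\]
Absorbing the terms with $\|u\|_\Gamma$ and using \eqref{eq:low} once more, we arrive at \eqref{eq:hidden}.
\end{proof}

\section{Propagation of weakly damped waves}\label{sec:prop}

In this section $h$ tends to $0$ along a sequence, and we omit the index $h$. Let $Q'$ be a second cutoff of the same kind as $Q$, with $Q'Q=Q$.

\begin{prop}\label{prop:waves}
Let $u\in V^3$ be bounded in $\rH^2_h(\Op)$, put $\theta=h\dv u$ and $a=Q(u\cdot n)$, and assume that
\begin{equation}\label{eq:weakly}
 \|F\|+\|g\|_\Gamma+\|u_\tau\|_\Gamma+\|\theta\|\to0 .
\end{equation}
Then $\|u\|_\Gamma$ is bounded, $\|u-an\|_\Gamma\to0$, and the following holds.
\begin{enumerate}[(a)]
\item If $\|a\|_\Gamma\to0$, then $\|u\|\to0$.
\item We have $\sup_{0\le r\le h}\|Q'\theta(r)\|_\Gamma\to0$.
\item If there is no Lam\'e orbit, then $\|a\|_\Gamma\to0$.
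\end{enumerate}
\end{prop}

We reduce the proof to a scalar identity of the kind introduced in \cite{GL}.

\begin{lem}\label{lem:scalar}
Let $c>0$, and let $\phi\in\rC^\infty(\overline{\Op})$ be bounded in $\rH^1_h$ with $(h^2\Delta+c)\phi=o(h)$ in $\rH^1_h$. Put $\phi_j=(hD_r)^j\phi|_\Gamma$ and assume that $\phi_0$ and $\Lambda^{-1}\phi_1$ are bounded in $\rL^2(\Gamma)$. Suppose that the extension of $\phi$ by zero has the semiclassical measure $m$ on $T^*(\R^3\setminus\overline{\Oi})$. Then $m$ is supported in $\{x\in\overline{\Op},\ |\xi|^2=c\}$. Moreover, if $b=b_0+b_1\zeta$ with $b_j\in\rC_c^\infty([0,r_0)\times T^*\Gamma)$, and $B_j$ is the tangential quantization of $b_j$, then
\begin{multline}\label{eq:scalar}
 \int2\xi\cdot\partial_xb\dd m=-\lim_{h\to0}\Bigl[(B_0\phi_1,\phi_0)_\Gamma+(B_0\phi_0,\phi_1)_\Gamma\\
 +(B_1\phi_1,\phi_1)_\Gamma+(B_1(c+h^2\Delta_\Gamma)\phi_0,\phi_0)_\Gamma\Bigr].
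\end{multline}
\end{lem}

\begin{proof}
Applying $hD_r$ or $h^2\Delta$ to the extension by zero produces layers on $\Gamma$ which are $O(h^{1/2})$ in $\rH^{-3}_h$. This proves the statement on the support. It also shows that extension by zero commutes with $hD_r$, up to $o(1)$, behind any operator with compactly supported symbol.

Write the Lebesgue measure as $\varrho(r,y)\dd r\dd S$ and replace $\phi$ by $\varrho^{1/2}\phi$, which changes $\phi_1$ by $O(h)\phi_0$. The equation becomes $P\phi=o(h)$, where $P=(hD_r)^2+\mathcal T(r)-c$. Here $\mathcal T(r)$ is tangential and symmetric on $\rL^2(\Gamma)$, and $\mathcal T(0)=-h^2\Delta_\Gamma+O(h^2)$. For $B=B_0+B_1hD_r$, two integrations by parts in $r$ give
\[
 \tfrac ih([P,B]\phi,\phi)=-(hD_rB\phi,\phi)_\Gamma-(B\phi,hD_r\phi)_\Gamma+o(1).
\]
By \eqref{eq:sctrace} we have $\phi_2=(c+h^2\Delta_\Gamma)\phi_0+o(1)$ in $\rL^2(\Gamma)$. This produces the right-hand side of \eqref{eq:scalar}.

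On the left, $\frac ih[P,B]$ is a quadratic polynomial in $hD_r$ with tangentially smoothing coefficients, and its principal symbol is $2\xi\cdot\partial_xb$. We eliminate $(hD_r)^2$ by the equation, which does not change the symbol on $\supp m$. The first factor in the inner product is then bounded in $\rL^2$. The extension of $\phi$ by zero is bounded in $\rH^{1/4}_h$, so we may insert $\chi(h^2D_r^2/M^2)$ in the second factor at the cost of $O(M^{-1/4})$. The symbol now has compact support. We let $h\to0$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:waves}]
By \eqref{eq:sctrace}, changing $u$ by $o(h)$ in $\rH^2_h$ affects neither the hypotheses nor the conclusions. We may therefore assume that $u$ is smooth. Let $z$ solve the coercive problem $(h^2L-\mu)z=hF$ with $z|_{\partial\Op}=0$. Then $\|z\|_{\rH^2_h}=o(h)$ and $(h^2L+\mu)(u-z)=-2\mu z$. Replacing $u$ by $u-z$, we may assume that $F\to0$ in $\rH^2_h$.

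\emph{Step 1: The Cauchy data.} For functions on $\Gamma$ we write $f\approx f'$ if $\|f-f'\|_\Gamma\to0$, and $f\sim f'$ if $\|\Lambda^{-1}(f-f')\|_\Gamma\to0$. By \eqref{eq:hidden}, $\|u\|_\Gamma$ is bounded. Since
\[
 u-an=(1-Q)u+Qu_\tau+[Q,n](u\cdot n),
\]
\eqref{eq:high} gives $\Lambda(u-an)\approx0$. The normal and tangential parts of $g\approx0$ then give $h\partial_nu\approx-h\nabla_\Gamma a$. Consequently, $\theta$ and $\omega=h\curl u$ satisfy
\begin{equation}\label{eq:dirichlet}
 \theta\approx0,\qquad\omega\approx2h\nabla_\Gamma a\times n .
\end{equation}
With $\kappa=\lambda+2\mu$, the equation for $u$ reads
\begin{equation}\label{eq:split}
 \kappa h\nabla\theta-\mu h\curl\omega+\mu u=hF,
\end{equation}
and $hF\approx0$ by \eqref{eq:sctrace}. As $n\cdot\curl\omega=\dv_\Gamma(\omega\times n)$, the normal part of \eqref{eq:split} yields
\begin{equation}\label{eq:neumanntheta}
 \kappa h\partial_n\theta\sim-\mu(2h^2\Delta_\Gamma+1)a .
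\end{equation}
The tangential part yields $n\times h\curl\omega\sim0$. Moreover,
\[
 (\partial_n\omega)_\tau=\nabla_\Gamma(\omega\cdot n)-n\times\curl\omega+O(|\omega|),\qquad n\cdot\partial_n\omega=-\dv_\Gamma\omega .
\]
Using \eqref{eq:dirichlet} and $\dv_\Gamma(\nabla_\Gamma a\times n)=0$, we conclude that
\begin{equation}\label{eq:neumannomega}
 h\partial_n\omega\sim0 .
\end{equation}
The divergence and the curl of \eqref{eq:split} show that $(h^2\Delta+\mu/\kappa)\theta$ and $(h^2\Delta+1)\omega$ are $o(h)$ in $\rH^1_h$. Thus Lemma~\ref{lem:scalar} applies to $\theta$ and to $e\cdot\omega$ for every $e\in\R^3$.

\emph{Step 2: Proof of (a).} If $a\approx0$, then $u\approx0$ and $h\nabla u\approx0$ by Step~1. We take $Y=x$ in \eqref{eq:rellich}. The integral over $\Gamma$ tends to zero. On $\Gp$ the integrand equals $(x\cdot n)h^2\sigma(u):\eps(\bar u)$, which is nonpositive because $\Oi$ is star-shaped. The right-hand side is $3\mu\|u\|^2-h^2\fe(u,u)+o(1)$, and by \eqref{eq:green} this equals $2\mu\|u\|^2+o(1)$. Hence $\|u\|\to0$.

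\emph{Step 3: The angle of incidence and the proof of (b).} The measure of $\theta$ vanishes by \eqref{eq:weakly}, and $\theta\approx0$. We apply \eqref{eq:scalar} to $\theta$, with $b_0=0$ and $b_1=\psi(r)|b'(y,\eta)|^2$ for an arbitrary $b'\in\rC_c^\infty(T^*\Gamma)$. It shows that $B'h\partial_n\theta\approx0$, where $B'$ is the quantization of $b'$. In particular $Q'h\partial_n\theta\approx0$. Since $Q'a=a$, \eqref{eq:neumanntheta} now gives
\begin{equation}\label{eq:45}
 (2h^2\Delta_\Gamma+1)a\approx0 .
\end{equation}

Next, let $\tilde\theta=\varrho^{1/2}\theta$ and $\Theta(r)=(Q'\tilde\theta,Q'hD_r\tilde\theta)(r)$. We have just seen that $\Theta(0)\approx0$. The operator $\mathcal T(r)$ is uniformly bounded on the range of $Q'$, and $[\mathcal T(r),Q']=O(h)$. The equation for $\theta$ therefore gives $\|\partial_r\Theta\|_\Gamma\lesssim h^{-1}\|\Theta\|_\Gamma+f(r)$, with $f$ bounded in $\rL^2(0,r_0)$. By Gronwall's inequality,
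\[
 \sup_{r\le h}\|\Theta(r)\|_\Gamma\lesssim\|\Theta(0)\|_\Gamma+h^{1/2}\to0 .
\]
Since $\|\tilde\theta(r)-\theta(r)\|_\Gamma\lesssim h^{1/2}$ for $r\le h$, this proves (b).

\emph{Step 4: Transport of the polarization.} Suppose that $\|a\|_\Gamma\not\to0$. After passing to a subsequence, $a$ has a semiclassical measure $\nu$ on $T^*\Gamma$, which is nonzero because $a=Q'a$. We may also assume that each $e\cdot\omega$ has a measure $m_e$. By \eqref{eq:45}, $\nu$ is supported in $\{|\eta|^2=1/2\}$. For $\rho=(y,\eta)$ in this set, put
\[
 \xi^\pm(\rho)=\eta\pm n(y)/\sqrt2,\qquad N(\rho)=\sqrt2\,\eta\times n(y).
\]
A ray which arrives at $y$ in the direction $\xi^+$ leaves in the direction $\xi^-$, and $N$ is a unit normal to the plane of these two directions.

Let $b\in\rC_c^\infty(T^*(\R^3\setminus\overline{\Oi}))$ and $b^\pm(\rho)=b(y,\xi^\pm(\rho))$. We claim that
\begin{equation}\label{eq:transport}
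 2\sqrt2\int\xi\cdot\partial_xb\dd m_e=\int(b^+-b^-)\,|e\cdot N|^2\dd\nu .
\end{equation}
If $b$ is supported away from $\Gamma$, this is the usual invariance of $m_e$. Let $b$ be supported near $\Gamma$. By Whitney's theorem on even functions, the even part of $b$ with respect to $\zeta$, and the odd part divided by $\zeta$, are smooth functions of $(r,y,\eta,\zeta^2)$. On $\{|\xi|=1\}$, $\zeta^2$ is itself a smooth function of $(r,y,\eta)$. So $b$ agrees on this set with a symbol $b_0+b_1\zeta$, and we may replace $b$ by it, because $\xi\cdot\partial_x$ is tangent to the set. By \eqref{eq:dirichlet} and \eqref{eq:neumannomega}, the right-hand side of \eqref{eq:scalar} for $\phi=e\cdot\omega$ equals
\[
 -\int b_1(1-|\eta|^2)\,4|e\cdot(\eta\times n)|^2\dd\nu=-\int b_1|e\cdot N|^2\dd\nu .
\]
As $b_1=(b^--b^+)/\sqrt2$ on $\supp\nu$, \eqref{eq:transport} follows.

\emph{Step 5: Proof of (c).} Let $\rho=(y,\eta)\in\supp\nu$ and $\xi_0=\xi^-(\rho)$. Let $t_*>0$ be the supremum of those $t$ for which $y+[0,t]\xi_0\subset\overline{\Op}\setminus\Gp$, and put $y'=y+t_*\xi_0$. Assume that $y'\notin\Gp$. We show that there is $\rho'=(y',\eta')\in\supp\nu$ with
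\begin{equation}\label{eq:next}
 \xi^+(\rho')=\xi_0,\qquad N(\rho')=\pm N(\rho).
\end{equation}
There are $t_1<0$ and $t_2>t_*$, as close to $0$ and $t_*$ as we wish, with $y+t_j\xi_0\notin\overline{\Ob}$. Choose $0\le\vartheta\in\rC_c^\infty(\R)$ equal to $1$ on $[t_1,t_2]$ and supported in a sufficiently small neighbourhood of this interval. Put
\[
 b(x,\xi)=b^\perp(x\times\xi,\xi)\,\vartheta((x-y)\cdot\xi_0),
\]
where $b^\perp\ge0$ is a bump function at $(y\times\xi_0,\xi_0)$. The first factor is constant along straight lines. Hence $\xi\cdot\partial_xb=0$ on $\supp m_e$ if $\supp b^\perp$ is small, and \eqref{eq:transport} gives
\begin{equation}\label{eq:balance}
 \int b^+|e\cdot N|^2\dd\nu=\int b^-|e\cdot N|^2\dd\nu\qquad\text{for all }e\in\R^3 .
\end{equation}
Summing over an orthonormal basis, we find $\int b^+\dd\nu=\int b^-\dd\nu>0$.

As $\supp b^\perp$ shrinks, the points of $\supp\nu$ which contribute to \eqref{eq:balance} accumulate only where the segment $y+[t_1,t_2]\xi_0$ crosses $\Gamma$ at the angle $\pi/4$. Exits from $\Ob$ contribute to the left-hand side and entries to the right-hand side. All contacts with $\Gamma$ for $0<t<t_*$ are tangential. So, if $t_1$ and $t_2$ are close enough to $0$ and $t_*$, the only such entry is $y$ and the only possible such exit is $y'$. Since $\int b^+\dd\nu>0$, there is $\rho'\in\supp\nu$ over $y'$ with $\xi^+(\rho')=\xi_0$. Dividing \eqref{eq:balance} by $\int b^\pm\dd\nu$ and passing to the limit, we obtain $|e\cdot N(\rho')|=|e\cdot N(\rho)|$ for all $e$. This proves \eqref{eq:next}.

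The same argument applies to the ray which arrives at $y$. By iteration we obtain a billiard trajectory which is reflected only at the angle $\pi/4$, lies in the plane through $y$ orthogonal to $N(\rho)$, and can end only on $\Gp$. This is a Lam\'e orbit, and (c) follows.
\end{proof}

\section{Spectral theory}\label{sec:spec}

We now estimate the resolvent on the imaginary axis.

\begin{thm}\label{thm:resolvent}
The restriction of $A$ to $X_0$ has no spectrum on $i\R$, and $\|R(is)\|_{\mathcal L(X_0)}\lesssim1+|s|$ uniformly in $s\in\R$ and $\delta\in[0,1]$. If there is no Lam\'e orbit, then $\|R(is)\|_{\mathcal L(X_0)}\lesssim1$, again uniformly.
\end{thm}

We begin with bounded frequencies.

\begin{lem}\label{lem:lowfreq}
For every $s_0>0$, the resolvent $R(is)$ exists on $X_0$ and is bounded uniformly in $|s|\le s_0$ and $\delta\in[0,1]$.
\end{lem}

\begin{proof}
Spectral points on $i\R$ lie on the boundary of the spectrum and are therefore approximate eigenvalues. So it suffices to exclude sequences $\delta_j\in[0,1]$, $s_j\to s$ and $U_j\in X_0$ with $\|U_j\|=1$ and $(is_j-A)U_j\to0$.

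For such sequences $D(U_j)\to0$, and $v_j-is_ju_j\to0$ in $\dot V$. Along a subsequence, $u_j$ and $v_j$ converge weakly in $\rH^1$, while $w_j\to0$ and $p_j$ tends to a constant $p$ strongly in $\rH^1$. Testing with $(0,u_j-u,0,0)$ shows that $u_j\to u$ strongly. Hence the limit $U\in X_0$ has norm one, and it satisfies $AU=isU$ for $\delta=0$, with $w=0$ and $v_\tau=0$. This excludes $s=0$.

If $s\ne0$, the pressure equation gives $isp+\alpha\dv v=0$ in $\Op$ and $v\cdot n=0$ on $\Gamma$. Thus $v|_{\partial\Op}=0$, and integration gives $p=0$. Now $(L+s^2)v=0$ with $v=\sigma(v)n=0$ on $\Gamma$. The extension of $v$ by zero across $\Gamma$ solves the same elliptic system and is therefore analytic. Hence $v=0$ and $U=0$, a contradiction.
\end{proof}

In particular, $R(is)$ exists on all of $X$ for $s\ne0$. Next we remove the first component of the data.

\begin{lem}\label{lem:reduce}
For $|s|\ge1$ we have $\|R(is)\|\lesssim1+\|R(is)\Pi\|$.
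\end{lem}

\begin{proof}
Lemma~\ref{lem:gen} gives $R(is)^*=\mathsf JR(-is)\mathsf J$. Since $A$ is real, $\|\Pi R(is)\|=\|R(is)\Pi\|$. Let $U=R(is)f$. The first component of the equation gives $|s|\|u\|\lesssim\|v\|+\|f\|$. Testing with $(0,u,0,0)$ then yields
\[
 \fe(u,u)\lesssim\|\Pi U\|^2+\|f\|^2+D(U).
\]
Since $D(U)\le\|f\|\|U\|$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Let $s\to+\infty$ along a sequence and put $h=\sqrt\mu/s$. By the two lemmas it suffices to exclude sequences $\delta\in[0,1]$ and $U$ with
\[
 \|U\|=1,\qquad(is-A)U=f=(0,f_2,f_3,f_4)
\]
in each of the following two cases: (I) $\|f\|=o(1)$ and there is no Lam\'e orbit; (II) $\|f\|=o(h)$.

We have $v=isu$ in $\dot V$, so $v$ is bounded in $\rH^1_h$. The equations for the porous medium read
\begin{gather}
 (1+i\delta s)h^2Lv+\mu v=i\sqrt\mu\,h(\alpha\nabla p-f_2)\quad\text{in }\Op,\label{eq:res1}\\
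 (1+i\delta s)h\sigma(v)n=i\sqrt\mu\,\bigl((\alpha-1)pn+\beta(w-v)_\tau\bigr)\quad\text{on }\Gamma,\label{eq:res2}\\
 is(p,q)+k(\nabla p,\nabla q)+\alpha(\dv v,q)-((v-w)\cdot n,q)_\Gamma=(f_3,q),\qquad q\in V.\label{eq:res3}
\end{gather}
Since $D(U)\le\|f\|$, we have
\begin{equation}\label{eq:small}
 \|w\|_{\rH^1}+\|v_\tau\|_\Gamma+\|\nabla p\|\lesssim\|f\|^{1/2},\qquad\|p\|\lesssim\|f\|^{1/2}+h\|v\|_\Gamma .
\end{equation}
The last estimate follows from Poincar\'e's inequality, combined with \eqref{eq:res3} for $q=1$ if $\Oi=\emptyset$. By \eqref{eq:sctrace}, all these quantities tend to zero.

We test \eqref{eq:res1} with $v$ and take real parts. This gives $\fe(u,u)-\|v\|^2\to0$, so that
\begin{equation}\label{eq:half}
 \fe(u,u)\to\tfrac12,\qquad\|v\|^2\to\tfrac12 .
\end{equation}
From $\delta s^2\fe(u,u)\le D(U)\to0$ we infer that $\delta s=o(h)$. Hence $\|(h^2L+\mu)v\|=o(h)$ and $\|h\sigma(v)n\|_\Gamma\to0$. Moreover, \eqref{eq:res1} and \eqref{eq:res2} give $\|Lv\|+\|\sigma(v)n\|_{\rH^{1/2}(\Gamma)}\lesssim h^{-2}$. By elliptic regularity, $v$ is bounded in $\rH^2_h$.

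Put $\theta=h\dv v$. By \eqref{eq:res3}, $|(\theta,q)|\le o(1)\|q\|_{\rH^1_h}$ for $q\in\rH^1_0(\Op)$. For fixed $\epsilon>0$ we choose $q=\min\{1,\dist(x,\partial\Op)/(\epsilon h)\}\theta$, which is bounded in $\rH^1_h$. By the trace theorem, the layer of width $\epsilon h$ along $\partial\Op$ contributes $O(\epsilon)$ to $\|\theta\|^2$. As $\epsilon$ is arbitrary, $\|\theta\|\to0$. Thus Proposition~\ref{prop:waves} applies to $v$. In case (I), its parts (c) and (a) contradict \eqref{eq:half}.

In case (II), the boundedness of $\|v\|_\Gamma$ and \eqref{eq:small} give $\|p\|_{\rH^1}=o(h^{1/2})$. Let $a=Q(v\cdot n)$ and $q=(1-r/h)_+\,a(y)$. Then $\|q\|_{\rH^1_h}\lesssim h^{1/2}$. Since $Q'a=a$ and $\varrho=1+O(h)$ on $\supp q$, part (b) of the proposition gives $(\theta,q)=o(h)$. It follows from \eqref{eq:res3} that
\[
 \|a\|_\Gamma^2+o(1)=(v\cdot n,a)_\Gamma\to0 .
\]
Now part (a) contradicts \eqref{eq:half}.
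\end{proof}

\section{Lam\'e orbits and the proof of the main theorem}\label{sec:orbits}

In the following three lemmas $\delta=0$. The first one allows sources on the interface. It is used again in Section~\ref{sec:moving}.

\begin{lem}\label{lem:dual}
Let $s\ne0$ and $K=1+\|R(is)\|$. Suppose that $U\in\mathcal V$ satisfies
\begin{equation}\label{eq:forced}
 is(U,U')+\fa(U,U')=(f,v')+(g,v')_\Gamma+\ell(U')\qquad\text{for all }U'\in\mathcal V,
\end{equation}
where $|\ell(U')|\le l\,D(U')^{1/2}$. Then $\|\Pi U\|\lesssim K(\|f\|+\|g\|_\Gamma)+K^{1/2}l$.
\end{lem}

\begin{proof}
Choose $U'=R(is)^*\Pi U/\|\Pi U\|$. Then the left-hand side of \eqref{eq:forced} equals $\|\Pi U\|$, and we have $\|U'\|\le K$ and $D(U')\le K$. The element $\mathsf JU'$ satisfies \eqref{eq:res1} and \eqref{eq:res2} for the frequency $-s$, with $\|f_2\|\le1$. Hence $\|v'\|_\Gamma\lesssim K$, by \eqref{eq:hidden} for large $|s|$ and by the trace theorem otherwise.
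\end{proof}

Let $u\in V^3\cap\rH^2(\Op)^3$ with $\dv u=0$. Then $U=(u,isu,0,0)$ satisfies \eqref{eq:forced} with $f=-(L+s^2)u$, $g=\sigma(u)n$ and $\ell(U')=is\beta(u_\tau,(v'-w')_\tau)_\Gamma-is(u\cdot n,p')_\Gamma$. Since $\int_\Gamma u\cdot n=0$, the lemma gives
\begin{equation}\label{eq:quasi}
 |s|\|u\|\lesssim K\bigl(\|(L+s^2)u\|+\|\sigma(u)n\|_\Gamma\bigr)+K^{1/2}|s|\bigl(\|u_\tau\|_\Gamma+\|u\cdot n\|_{\rH^{-1/2}(\Gamma)}\bigr).
\end{equation}

\begin{lem}\label{lem:beam}
If there is a regular Lam\'e orbit, then $\sup_{|s|\ge1}\|R(is)\|=\infty$.
\end{lem}

\begin{proof}
Assume that the supremum is finite, and put $\Sigma=\R\times\Gamma$. Let $u(t,x)$ be smooth, solenoidal, compactly supported in time and zero on $\Gp$. Plancherel's theorem and \eqref{eq:quasi} give
\begin{multline}\label{eq:timequasi}
 \|\partial_tu\|_{\rL^2(\R\times\Op)}\lesssim\|(\partial_t^2-L)u\|_{\rL^2(\R\times\Op)}+\|u\|_{\rL^2(\R\times\Op)}\\
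 +\|\sigma(u)n\|_{\rL^2(\Sigma)}+\|\partial_tu_\tau\|_{\rL^2(\Sigma)}+\|\partial_tu\cdot n\|_{\rL^2(\R;\rH^{-1/2}(\Gamma))} .
\end{multline}

We follow the orbit with speed $\sqrt\mu$ for $0\le t\le T$, where $0$ and $T$ are not reflection times. Let $x_j(t)$ be the $j$-th segment and $\xi_j$ its unit direction. Since all reflections are transversal, there is a Gaussian beam for the scalar wave equation with Neumann reflection along this path, see \cite{Ral} and also \cite{MZ}. It has the form
\[
 \Psi=h^{5/4}\sum_jA_j(t,x)\ee^{i\varphi_j(t,x)/h}
\]
and the following properties. The amplitude $A_j$ is supported near the $j$-th segment, where $\im\varphi_j\gtrsim|x-x_j(t)|^2$. On the segment, $\varphi_j$ is real and $(\partial_t,\nabla)\varphi_j=(-\sqrt\mu,\xi_j)$. At the $j$-th reflection point $z_j\in\Sigma$ we have $A_j=A_{j+1}$, and $\varphi_j-\varphi_{j+1}=O(|z-z_j|^3)$ for $z\in\Sigma$. Finally, $\|\nabla(\partial_t^2-\mu\Delta)\Psi\|=O(h^{1/2})$, and $\|\partial_t\nabla\Psi(t)\|$ is bounded and tends to $1$ except at the reflection times.

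Let $N$ be a unit normal to the plane of the orbit, let $0\ne\vartheta\in\rC_c^\infty(0,1)$, and put $u=\vartheta(t/T)\nabla\Psi\times N$. Then $\dv u=0$, so $Lu=\mu\Delta u$. Since $\xi_j\perp N$, we have in $\rL^2(\R\times\Op)$, as $h\to0$,
\[
 \|u\|\to0,\qquad\|\partial_tu\|\to T^{1/2}\|\vartheta\|,\qquad\|(\partial_t^2-L)u\|\to2T^{-1/2}\|\vartheta'\| .
\]

Near $z_j$, the traces of $\partial_tu$ and $\nabla u$ are sums of two terms, each bounded by a multiple of $h^{-3/4}\ee^{-c|z-z_j|^2/h}$. Such a sum is $O(h^{1/4})$ in $\rL^2(\R;\rL^{4/3}(\Gamma))$, and hence in $\rL^2(\R;\rH^{-1/2}(\Gamma))$. It is $O(h^{1/2})$ in $\rL^2(\Sigma)$ if the two leading coefficients cancel at $z_j$. Write $\xi^+=\xi_j$ and $\xi^-=\xi_{j+1}$. The vectors $\xi^+,\xi^-,N$ are orthonormal, so up to a common sign $\xi^+\times N=-\xi^-$ and $\xi^-\times N=\xi^+$. The leading coefficients of $\partial_tu$ therefore add up to a multiple of $\xi^+-\xi^-=\sqrt2\,n$. Those of $\nabla u$ add up to a multiple of the skew matrix $\xi^+\otimes\xi^--\xi^-\otimes\xi^+$. Thus all three boundary terms in \eqref{eq:timequasi} tend to zero.

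We obtain $T\|\vartheta\|\lesssim\|\vartheta'\|$ with a constant independent of $T$. This is false for large $T$.
\end{proof}

\begin{lem}\label{lem:ball}
If $\Op$ is the unit ball, then $\|R(is)\|\gtrsim s$ along a sequence $s\to\infty$.
\end{lem}

\begin{proof}
Let $Y_m$ be a spherical harmonic of large degree $m$, let $j_m$ be the spherical Bessel function, and put $c_m=m(m+1)$. The function $S(t)=tj_m(t)$ solves $S''+(1-c_m/t^2)S=0$. By Sturm's comparison theorem and Rolle's theorem there is $h$ with $S'(1/h)=0$ and $h^{-1}=\sqrt{2c_m}+O(1)$. Put $s=\sqrt\mu/h$, $\Psi=j_m(|x|/h)Y_m(x/|x|)$ and
\[
 u=\curl\curl(x\Psi)=\nabla(\Psi+x\cdot\nabla\Psi)+h^{-2}x\Psi .
\]
Then $\dv u=0$, $(L+s^2)u=0$ and $\curl u=h^{-2}\nabla\Psi\times x$. On $\Gamma$ we have $u=an$ with $a=c_m\Psi\neq0$. The identity $2\eps(u)n=2(\nabla u)^\top n-n\times\curl u$ gives
\[
 \sigma(u)n=\mu\Bigl(2-\frac1{h^2c_m}\Bigr)\nabla_\Gamma a-4\mu an .
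\]
The factor in brackets is $O(h)$, so $\|\sigma(u)n\|_\Gamma\lesssim\|a\|_\Gamma$. Normalize $\|u\|=1$. By \eqref{eq:green} we have $h^2\fe(u,u)\le\mu$, and then \eqref{eq:hidden} gives $\|a\|_\Gamma\lesssim1$. Hence $\|a\|_{\rH^{-1/2}(\Gamma)}\lesssim h^{1/2}$, and \eqref{eq:quasi} becomes $h^{-1}\lesssim K+K^{1/2}h^{-1/2}$. Thus $K\gtrsim h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two results on a contraction semigroup on a Hilbert space whose generator $A$ has no spectrum on $i\R$. First, $\sup_s\|R(is)\|\le K$ implies $\|\ee^{tA}\|\le\ee^{\pi/2-t/K}$, see \cite[Theorem~1.3]{Wei}. Second, for $b>0$ the bound $\|R(is)\|=O(|s|^b)$ is equivalent to $\|\ee^{tA}A^{-1}\|=O(t^{-1/b})$, see \cite[Theorem~2.4]{BT}.

Applied on $X_0$, these results and Theorem~\ref{thm:resolvent} give (a) and the estimate in (c). Its optimality follows from Lemma~\ref{lem:ball}. If $\|\ee^{tA}-P_0\|<1$ for some $t$, then the semigroup is exponentially stable on $X_0$, and $R(is)$ is bounded for $|s|\ge1$. So (b) follows from Lemma~\ref{lem:beam}.
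\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
In a convex body without core every Lam\'e orbit is regular, which gives the first claim. The segments of a Lam\'e orbit have directions $\pm d_1,\pm d_2$ with $d_1\perp d_2$. The normals at its vertices are therefore among the four vectors $(\pm d_1\pm d_2)/\sqrt2$. In a strictly convex body a normal determines its boundary point, so the orbit is a rectangle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Segments in $\overline{\Ob}$ which leave $\Gamma$ at the angle $\pi/4$ and end on $\Gamma$ have length at least some $d_\Gamma>0$, locally uniformly in $\Gamma$. Call $\Gamma$ exceptional if $\overline{\Ob}$ contains a planar billiard path with three consecutive reflections at the angle $\pi/4$. By compactness, the exceptional interfaces form a closed set.

The three reflection points are distinct. The directions $d_1,d_2$ of the two segments between them are orthogonal, which is one condition. Each of the three tangent planes is orthogonal to one of the vectors $d_1\pm d_2$, which gives six further conditions. So we obtain finitely many submanifolds of codimension $7$ in the space of triples of $1$-jets of embeddings, while triples of points of $\Gamma$ form a manifold of dimension $6$. By the multijet transversality theorem \cite[Theorem~II.4.13]{GG}, a dense set of embeddings avoids these submanifolds.

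If $\Gamma$ is not exceptional, a Lam\'e orbit has at most two reflections, and both of its ends lie on $\Gp$. With one reflection, the distance between the ends is at least $\sqrt2\dist(\Oi,\Gamma)$. With two, the ends lie on parallel lines at distance at least $d_\Gamma$. Both cases are excluded by the assumption on $\Oi$.
\end{proof}

\section{Weak solutions of the Navier--Stokes--Biot system}\label{sec:weak}

We regard the fluid velocity as an input to the porous medium. Write $U_{\rm p}=(u,v,p)$, and let $S(t)$ be the semigroup for $W=\{0\}$. Theorem~\ref{thm:main} was proved for every $W$, so it applies to $S(t)$.

\begin{lem}\label{lem:input}
Let $(U_{\rm p},w)$ have the regularity of a Leray--Hopf solution on $[t_0,\infty)$ and satisfy \eqref{eq:weak} for all $U'$ with $w'=0$. Then, uniformly in $\delta$,
\[
 \|U_{\rm p}(t)-S(t-t_0)U_{\rm p}(t_0)\|^2\lesssim\int_{t_0}^t\|w\|_\Gamma^2 .
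\]
\end{lem}

\begin{proof}
By linearity we may assume that $U_{\rm p}(t_0)=0$, and we choose the representative with $u(t_0)=0$. We extend all functions by zero to $t<t_0$ and mollify in time. Then $v$ takes values in $V^3$, and we may test with $(u,v,p,0)$:
\[
 \tfrac12\tfrac{\mathrm d}{\mathrm dt}\|U_{\rm p}\|^2+\delta\fe(v,v)+k\|\nabla p\|^2+\beta\|v_\tau\|_\Gamma^2=\beta(w_\tau,v_\tau)_\Gamma-(w\cdot n,p)_\Gamma .
\]
Since $\int_\Gamma w\cdot n=0$, the right-hand side is $O\bigl(\|w\|_\Gamma(\|v_\tau\|_\Gamma+\|\nabla p\|)\bigr)$. We absorb, integrate and remove the mollification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\emph{Existence.} Take increasing finite-dimensional spaces $W_j$ with dense union in $\Wf$, and project $w(0)$ onto $W_j$ in $\rL^2$. For $W=W_j$, equation \eqref{eq:weak} is a locally Lipschitz perturbation of $\partial_tU=AU$. As $(\curl w\times w,w)=0$, its mild solution $U_j$ satisfies \eqref{eq:energy} with equality and is global. For fixed $w'\in\bigcup W_j$, the derivative of $(w_j,w')$ is bounded in $\rL^{4/3}_{\rm loc}$. Hence, along a subsequence, $w_j$ converges strongly in $\rL^2(0,T;\rL^2(\Of))$ for every $T$, and by interpolation in $\rL^2(0,T;\rL^2(\Gamma))$. By Lemma~\ref{lem:input}, applied to differences, the other components converge in norm, locally uniformly in time. Thus \eqref{eq:weak} and \eqref{eq:energy} pass to the limit.

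\emph{Decay.} Testing \eqref{eq:weak} with $\ker A$ shows that $P_0U$ is constant. Since $U-P_0U$ is again a Leray--Hopf solution, we may assume that $P_0U=0$. Let $t_0$ be admissible in \eqref{eq:energy}, let $T>0$ and let $t_1\ge t_0+T+1$. For almost every $t\in(t_0+T,t_0+T+1)$ we have $\|U(t_1)\|\le\|U(t)\|$. We average over these $t$ and use Lemma~\ref{lem:input} and $\|w\|^2_{\rH^1}\lesssim D(U)$. This gives
\begin{equation}\label{eq:obs}
 \|U(t_1)\|^2\le2\|S(T)U_{\rm p}(t_0)\|^2+2c\int_{t_0}^{t_1}D(U),
\end{equation}
with $c$ independent of $T$, $\delta$ and $U$. By Theorem~\ref{thm:main}(c) and density, $S(T)U_{\rm p}(t_0)\to0$ as $T\to\infty$. Letting $t_1$, then $T$ and then $t_0$ tend to infinity, we find that $U(t)\to0$.

If there is no Lam\'e orbit, we can fix $T$, independently of $\delta$, such that $\|S(T)\|\le\frac12$ on $X_0$. Then \eqref{eq:obs} and \eqref{eq:energy} yield
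\[
 \|U(t_1)\|^2\le\frac{c+1/2}{c+1}\,\|U(t_0)\|^2 .
\]
Iteration along admissible times with gaps in $[T+1,T+2]$ completes the proof.
\end{proof}

\section{The moving interface}\label{sec:moving}

Throughout this section the assumptions of Theorem~\ref{thm:moving} hold and $\delta=0$. Then $\sup_s\|R(is)\|<\infty$, and $D(U)$ controls $\|p\|_{\rH^1}^2+\|w\|^2_{\rH^1}$. The nonlinear interface conditions contain $\partial_tu$ and $\nabla_\Gamma u$, so the ordinary trace theorem would lose half a derivative. Lemma~\ref{lem:trace} prevents this loss.

Let $\Qp=\R\times\Op$, $\Qf=\R\times\Of$ and $\Sigma=\R\times\Gamma$. With $v=\partial_tu$ and the Dirichlet conditions on $\Gp$ and $\Gf$, we consider the linear problem
\begin{equation}\label{eq:lin}
\left\{
\begin{aligned}
 &\partial_t^2u-Lu+\alpha\nabla p=f\ \text{ in }\Qp,\qquad\sigma(u)n-(\alpha-1)pn-\beta(w-v)_\tau=g\ \text{ on }\Sigma,\\
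 &(\partial_tp+\alpha\dv v,q)+k(\nabla p,\nabla q)-((v-w)\cdot n,q)_\Gamma\\
 &\hspace{4cm}=(f_0,q)+(f_1,\nabla q)+(g_0,q)_\Gamma\qquad\text{for all }q\in V,\\
 &\partial_tw-\dv\sigf=f_{\rm f},\quad\dv w=\dv G\ \text{ in }\Qf,\\
 &\sigf n+pn-\beta(w-v)_\tau=g_{\rm f}\ \text{ on }\Sigma .
\end{aligned}\right.
\end{equation}
All Sobolev spaces below are isotropic in $(t,x)$. Let $\mathbb E$ be the space of all $(u,p,w,\pi)$ which satisfy the Dirichlet conditions and
\begin{gather*}
 u\in\rH^{9/2}(\Qp),\qquad u|_\Sigma\in\rH^{9/2}(\Sigma),\qquad p,\nabla p\in\rH^{7/2}(\Qp),\\
 w\in\rH^4(\Qf),\qquad\nabla^2w,\pi,\nabla\pi\in\rH^3(\Qf).
\end{gather*}
Put $\mathbb Y=\{\phi:\langle D_t\rangle^{1/2}\phi,\ \nabla\phi\in\rH^3(\Qf)\}$, and let $\mathbb F$ be the space of data with
\begin{gather*}
 f,f_0,f_1\in\rH^{7/2}(\Qp),\qquad g,g_0\in\rH^{7/2}(\Sigma),\qquad g_{\rm f}\in\mathbb Y,\\
 f_{\rm f},\nabla\dv G\in\rH^3(\Qf),\qquad G\in\rH^4(\Qf),\qquad G|_{\Gf}=0 .
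\end{gather*}
By $\mathbb E_\gamma$ and $\mathbb F_\gamma$ we denote the spaces of functions which vanish for $t<-1$ and belong to $\mathbb E$ and $\mathbb F$ after multiplication by $\ee^{\gamma t}$. A map is called \emph{causal} if, for every $t_0$, its values for $t<t_0$ depend only on the values of its argument for $t<t_0$.

We need a causal extension from $\Sigma$ to $\Qf$. In the coordinates $x=y+rn(y)$, with a cutoff $\psi$ equal to $1$ near $r=0$, let
\[
 \mathcal E\phi=\psi(r)\bigl(1+r(1+\partial_t+\sqrt{-\Delta_\Gamma})\bigr)^{-1}\phi .
\]
For $\re z>0$ we have $\int_0^\infty|\partial_r^j(1+rz)^{-1}|^2\dd r\lesssim|z|^{2j-1}$. Hence $\mathcal E$ maps $\rH^{m-1/2}(\Sigma)$ boundedly into $\rH^m(\Qf)$ for every integer $m\ge1$, also with the weight $\ee^{\gamma t}$ if $0\le\gamma\le\frac12$.

\begin{prop}\label{prop:linear}
For small $\gamma>0$, problem \eqref{eq:lin} has a bounded, linear and causal solution operator $\mathcal S\colon\mathbb F_\gamma\to\mathbb E_\gamma$.
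\end{prop}

\begin{proof}
We take the Fourier transform in time and first construct $\mathcal S\colon\mathbb F\to\mathbb E$.

\emph{Step 1: The fluid data.} Consider $isw-\dv\sigf=f_{\rm f}$ and $\dv w=\dv G$ in $\Of$, with $\sigf n=g_{\rm f}$ on $\Gamma$ and $w=0$ on $\Gf$. This Stokes problem is uniquely solvable, and
\[
 \langle s\rangle\|w\|+\|w\|_{\rH^2}+\|\pi\|_{\rH^1}\lesssim\|f_{\rm f}\|+\langle s\rangle\|G\|+\|\dv G\|_{\rH^1}+\langle s\rangle^{1/2}\|g_{\rm f}\|+\|g_{\rm f}\|_{\rH^1},
\]
with all norms taken over $\Of$; see \cite{GS} and \cite[Chapter~7]{PS}. For $j=1,2,3$, regularity for the stationary problem gives
\[
 \|w\|_{\rH^{j+2}}+\|\pi\|_{\rH^{j+1}}\lesssim|s|\|w\|_{\rH^j}+\|f_{\rm f}\|_{\rH^j}+\|\dv G\|_{\rH^{j+1}}+\|g_{\rm f}\|_{\rH^{j+1}} .
\]
We multiply by $\langle s\rangle^{3-j}$ and use induction on $j$. It follows that $(w,\pi)$ has the regularity required in $\mathbb E$, and in particular $w|_\Sigma\in\rH^{7/2}(\Sigma)$. After subtracting this solution, \eqref{eq:lin} becomes \eqref{eq:forced} with
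\[
 \ell(U')=(f_0,p')+(f_1,\nabla p')+(g_0,p')_\Gamma+(g_1,w')_\Gamma
\]
and with new boundary data $g,g_0,g_1\in\rH^{7/2}(\Sigma)$. Its unique solution is $U=U_1+(1-is)R(is)U_1$, where $U_1$ solves the problem with $is$ replaced by $1$, see the proof of Lemma~\ref{lem:gen}.

\emph{Step 2: The coupled problem.} By density we may assume that $f,f_0,f_1,g,g_0,g_1$ are smooth. Let $d_j$ be the sum of their $\rH^j$-norms on $\Op$ or $\Gamma$ at frequency $s$, and put
\begin{align*}
 \mathsf N_j&=\|u\|_{\rH^{j+1}}+|s|\|u\|_{\rH^j}+\|p\|_{\rH^{j+1}}+\|w\|_{\rH^{j+1}},\\
 \mathsf T_j&=\|u\|_{\rH^{j+1}(\Gamma)}+|s|\|u\|_{\rH^j(\Gamma)} .
\end{align*}
We apply \eqref{eq:hidden} with $h=\sqrt\mu/|s|$ for large $|s|$, and with a fixed $h$ otherwise. For all real $s$ and all $z\in\rH^2(\Op)^3$ it gives
\begin{equation}\label{eq:hiddens}
 \|z\|_{\rH^1(\Gamma)}+|s|\|z\|_\Gamma\lesssim|s|\|z_\tau\|_\Gamma+\|\sigma(z)n\|_\Gamma+\|(L+s^2)z\|+\|z\|_{\rH^1}+|s|\|z\| .
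\end{equation}
Lemma~\ref{lem:dual} yields $\|v\|\lesssim d_0$, where $v=isu$. Testing \eqref{eq:forced} with $U$ and with $(0,u,0,0)$, and using \eqref{eq:hiddens} for $z=u$, we obtain in turn
\[
 D(U)\lesssim d_0^2+d_0\mathsf T_0,\qquad\mathsf N_0^2\lesssim D(U)+d_0^2,\qquad\mathsf T_0^2\lesssim D(U)+d_0^2 .
\]
Hence $\mathsf N_0+\mathsf T_0\lesssim d_0$.

Let $j\ge1$. We move all terms containing $s$, and all coupling terms, to the right-hand sides. Elliptic regularity for the stationary Lam\'e, Laplace and Stokes problems then gives
\[
 \mathsf N_j\lesssim\langle s\rangle\mathsf N_{j-1}+d_j .
\]
Next we apply \eqref{eq:hiddens} to $z=Z_1\cdots Z_ju$, where the $Z_i$ are smooth vector fields tangent to $\Gamma$. The commutators with $L$ and with the traction operator are bounded by $\|u\|_{\rH^{j+1}(\Op)}$. The boundary condition gives $\|\sigma(u)n\|_{\rH^j(\Gamma)}\lesssim|s|\mathsf T_{j-1}+\mathsf N_j+d_j$. Therefore
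\[
 \mathsf T_j\lesssim\langle s\rangle\mathsf T_{j-1}+\mathsf N_j+d_j .
\]
By induction, $\mathsf N_j+\mathsf T_j\lesssim\sum_{i\le j}\langle s\rangle^{j-i}d_i$. By Plancherel's theorem, data in $\rH^m$ thus give
\[
 u\in\rH^{m+1}(\Qp),\qquad u|_\Sigma\in\rH^{m+1}(\Sigma),\qquad p,\nabla p\in\rH^m(\Qp),\qquad w,\nabla w\in\rH^m(\Qf),
\]
with the corresponding bounds. This holds for $m=3$ and $m=4$, and by interpolation for $m=7/2$. The traction $\sigf n$ then belongs to $\rH^{7/2}(\Sigma)$, so it is the trace of a function in $\rH^4(\Qf)\subset\mathbb Y$. Step~1 gives the remaining regularity of $(w,\pi)$.

\emph{Step 3: Causality and weights.} If the data vanish for $t<t_0$, the energy of the solution is nonincreasing and integrable on $(-\infty,t_0)$. So it vanishes there, and $\mathcal S$ is causal. Multiplying the unknowns by $\ee^{\gamma t}$ replaces $\partial_t$ by $\partial_t-\gamma$ in \eqref{eq:lin}. If we extend the additional boundary term of the fluid by $\mathcal E$, the new terms form a causal operator from $\mathbb E$ to $\mathbb F$ of norm $O(\gamma)$. A Neumann series completes the proof.
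\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
\emph{Step 1: Transformation to the fixed domain.} For small $U=(u,p,w,\pi)\in\mathbb E_\gamma$ we extend $\Phi$ to $\Of$ by $\Phi=\mathrm{id}+\mathcal E(u|_\Sigma)$. Then $\Phi-\mathrm{id}\in\rH^5(\Qf)$, and $\Phi(t)$ is a diffeomorphism of $\Of$ onto $\Of(t)$. From now on $w$ and $\pi$ stand for the fluid variables composed with $\Phi$. The vector $Cn$ is the same on both sides of $\Gamma$, since it involves tangential derivatives only.

By the Piola identity $\dv C=0$, the moving interface problem takes the form \eqref{eq:lin} with data $\mathcal N(U)$, where $f_0=0$ and
\begin{align*}
 f&=-\alpha(C-I)\nabla p,& g&=(\alpha-1)p(C-I)n+\beta(|Cn|P_{\tilde n}-P_n)(w-v),\\
 G&=(I-C)^\top w,& g_0&=((1-\alpha)v-w)\cdot(C-I)n,\\
 && f_1&=\alpha(C-I)^\top v-k(J^{-1}C^\top C-I)\nabla p .
\end{align*}
The term $f_{\rm f}$ is a sum of products of the types
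\[
 c_0\nabla^2w,\qquad c_0\nabla\pi,\qquad c\,\nabla^2\Phi\,\nabla w,\qquad c\,(w-\partial_t\Phi)\nabla w .
\]
Here $c$ and $c_0$ denote coefficients which are smooth in $x$ and analytic in $\nabla\Phi$, with $c_0=0$ for $\nabla\Phi=I$. To define $g_{\rm f}$, let $\mathfrak t$ be the left-hand side of the last equation in \eqref{eq:moving}. For $\tilde n$ close to $n$, the equation $\mathfrak t=0$ is equivalent to $P_nP_{\tilde n}\mathfrak t+(\tilde n\cdot\mathfrak t)n=0$. In this form the pressures enter only through the linear term $(p-\pi)n$. Hence $g_{\rm f}$ is a sum of products $c_0\nabla w$ and $c_0(w-\partial_t\Phi)$.

On $\Qp$, $\Qf$ and $\Sigma$, the spaces $\rH^m$ with $m>2$ are algebras. All factors in $f$ and $f_1$ belong to $\rH^{7/2}(\Qp)$, and all factors in $g$ and $g_0$ belong to $\rH^{7/2}(\Sigma)$. In $\Qf$ we have $\nabla\Phi-I,\ \partial_t\Phi\in\rH^4$. This controls $f_{\rm f}$, $G$ and $\nabla\dv G=\nabla((I-C):\nabla w)$. Further, $\nabla w\in\mathbb Y$ by interpolation. Functions in $\rH^4(\Qf)$ are multipliers on $\mathbb Y$, by the product rule and by interpolation between $\rH^3$ and $\{\phi\in\rH^3:\partial_t\phi\in\rH^3\}$. This controls $g_{\rm f}$. All terms are at least quadratic, and $\ee^{-\gamma t}$ is a bounded multiplier for $t>-1$. Consequently, $\mathcal N$ is causal and
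\begin{equation}\label{eq:lip}
 \|\mathcal N(U)-\mathcal N(U')\|_{\mathbb F_\gamma}\lesssim\bigl(\|U\|_{\mathbb E_\gamma}+\|U'\|_{\mathbb E_\gamma}\bigr)\|U-U'\|_{\mathbb E_\gamma}
\end{equation}
for $U$ and $U'$ close to $0$.

\emph{Step 2: The fixed point.} Put $\epsilon=\|U^{\rm a}\|_{\rC^{10}}$. We multiply the formal solution by a cutoff in $\rC_c^\infty(-1,1)$ which equals $1$ near $t=0$, and compose its fluid part with the corresponding map $\Phi$. The result, still denoted by $U^{\rm a}$, has norm $O(\epsilon)$ in $\mathbb E_\gamma$. It solves \eqref{eq:lin} with data $\mathcal N(U^{\rm a})+\mathcal R$.

The errors which make up $\mathcal R$ have compact support, are of size $O(\epsilon)$ in $\rC^6$, and vanish at $t=0$ together with four time derivatives. We write the error in the divergence equation as $\dv G$ by solving the stationary Stokes problem at each time. We extend the error in the fluid traction constantly in the normal direction and cut it off. Then $\mathcal R^+=\mathbf 1_{t>0}\mathcal R$ has norm $O(\epsilon)$ in $\mathbb F_\gamma$.

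Consider the map
\[
 Z\mapsto\mathcal S\bigl(\mathcal N(U^{\rm a}+Z)-\mathcal N(U^{\rm a})-\mathcal R^+\bigr).
\]
By causality it preserves the space $\{Z\in\mathbb E_\gamma:Z=0\text{ for }t<0\}$. By Proposition~\ref{prop:linear} and \eqref{eq:lip}, it is a contraction of a ball of radius $O(\epsilon)$ in this space if $\eps_0$ is small. If $Z$ is the fixed point, then $U=U^{\rm a}+Z$ solves \eqref{eq:lin} with data $\mathcal N(U)$ for $t>0$, and it has the prescribed initial values.

By Sobolev embedding in four dimensions, $u$ and $\Phi$ are of class $\rC^2$, the functions $p$, $\nabla p$ and $w$ are of class $\rC^1$, and $\nabla^2w$, $\pi$ and $\nabla\pi$ are continuous. The corresponding norms of $u$, $\Phi-\mathrm{id}$, $p$ and $w$ at time $t$ are $O(\epsilon\,\ee^{-\gamma t})$. Composing the fluid variables with $\Phi^{-1}$ gives the required classical solution.
\end{proof}

\end{document}
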